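\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sharp asymptotics for the Oseen vortices operator]{Sharp spectral, pseudospectral and semigroup asymptotics for the Oseen vortices operator}
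\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics, with exact constants, of the spectral bound and the pseudospectral bound of the two-dimensional Navier--Stokes equations linearized at an Oseen vortex of large circulation. The least damped eigenvalue is computed together with its first exponentially small correction. We also give an explicit asymptotic formula for the norm of the semigroup, valid uniformly for all times.
\end{abstract}

\maketitle

\section{Introduction}

The vorticity of an incompressible fluid of unit viscosity in $\R^2$ obeys
\[
\pa_t\omega-\Delta\omega+(K_{BS}*\omega)\cdot\nabla\omega=0,\qquad K_{BS}(x)=\frac{x^\perp}{2\pi|x|^2}.
\]
Write $\omega=t^{-1}w(\log t,\xi)$ with $\xi=x/\sqrt t$, and let $t$ denote the logarithmic time from now on. The equation becomes
\[
\pa_tw+(K_{BS}*w)\cdot\nabla w=Lw,\qquad L=\Delta+\tfrac12\xi\cdot\nabla+1.
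\]
The Oseen vortices $\alpha\cG$, where $\cG=\frac1{4\pi}e^{-|\xi|^2/4}$ and $\alpha\in\R$, are equilibria. By a theorem of Gallay and Wayne \cite{GW} they attract all integrable solutions. The linearization at $\alpha\cG$ is $L-\alpha\Lambda$, with
\[
\Lambda w=(K_{BS}*\cG)\cdot\nabla w+(K_{BS}*w)\cdot\nabla\cG .
\]
In the complex space $Y=L^2(\R^2,\cG^{-1}d\xi)$, $L$ is selfadjoint, $\Lambda$ is skew-symmetric, and $L-\alpha\Lambda$ has compact resolvent. Let $\mathcal H_\alpha$ be the restriction of $-L+\alpha\Lambda$ to $(\ker\Lambda)^\perp$. The stabilizing effect of the rotation is measured by
\[
\Sigma(\alpha)=\inf\Re\operatorname{spec}(\mathcal H_\alpha),\qquad
\Psi(\alpha)=\Big(\sup_{\lambda\in\R}\|(\mathcal H_\alpha-i\lambda)^{-1}\|\Big)^{-1}.
\]

Both quantities diverge as $|\alpha|\to\infty$, as Maekawa showed \cite{Mae}. The computations of Prochazka and Pullin \cite{PP} and the model problem of Gallagher, Gallay and Nier \cite{GGN} led Gallay \cite{Ga1} to conjecture that
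\begin{equation}\label{old}
\Sigma(\alpha)\ge C^{-1}|\alpha|^{1/2},\qquad C^{-1}|\alpha|^{1/3}\le\Psi(\alpha)\le C|\alpha|^{1/3}.
\end{equation}
After partial results of Deng \cite{De}, this was proved by Li, Wei and Zhang \cite{LWZ}. Gallay \cite{Ga2} deduced semigroup and nonlinear estimates from \eqref{old}, and Wei's version of the Gearhart--Pr\"uss theorem \cite{Wei} gives $\|e^{-t\mathcal H_\alpha}\|\le e^{\pi/2-t\Psi(\alpha)}$. The estimates \eqref{old} give no upper bound for $\Sigma$ and identify no constant. Nor do they say when the decay rate $|\alpha|^{1/3}$ gives way to the rate $|\alpha|^{1/2}$. We know of no later work that settles these questions, and our purpose is to answer them.

\begin{theorem}\label{A}
Let $\nu=\sqrt{1+i|\alpha|/(2\pi)}$, $\Re\nu>0$. For large $|\alpha|$, the spectrum of $\mathcal H_\alpha$ in $\{\Re z<\Sigma(\alpha)+\frac14\}$ consists of two algebraically simple eigenvalues $z(\alpha)$ and $\overline{z(\alpha)}$, and
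\[
z(\alpha)=\frac\nu2+\frac{i|\alpha|}{8\pi}\Big(1-\frac1\nu\Big)2^{-\nu}+O\big(|\alpha|^C3^{-\Re\nu}\big).
\]
In particular,
\[
\Sigma(\alpha)=\frac14\Big(\frac{|\alpha|}\pi\Big)^{1/2}+O(|\alpha|^{-1/2}).
\]
\end{theorem}

For $t\ge0$ put $\tau=\tanh(t/2)$ and
\[
\Theta(t)=\int_0^t\sqrt{\tanh(s/2)}\,ds,\qquad
\cP(t)=\frac{1+\tau}{\big(\sqrt{1+6\tau^2+\tau^4}+\sqrt8\,\tau\big)^{1/2}} .
\]
The function $\cP$ is positive and continuous, with $\cP(0)=1$ and $\cP(\infty)=2^{-1/4}$.

\begin{theorem}\label{B}
As $|\alpha|\to\infty$, uniformly for $t\in[0,\infty)$,
\[
\|e^{-t\mathcal H_\alpha}\|=(1+o(1))\,\cP(t)\,e^{-\Sigma(\alpha)\Theta(t)} .
\]
\end{theorem}

We have $\Theta(t)\sim\frac{\sqrt2}3t^{3/2}$ as $t\to0$, and $t-\Theta(t)$ increases to $\frac\pi2-\log2$. Hence, for fixed $s\ge0$,
\[
\|e^{-s|\alpha|^{-1/3}\mathcal H_\alpha}\|\to\exp\Big(-\frac{s^{3/2}}{6\sqrt{2\pi}}\Big),
\qquad\text{and}\qquad
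\sup_{t\ge0}e^{t\Sigma(\alpha)}\|e^{-t\mathcal H_\alpha}\|\sim2^{-1/4}e^{(\frac\pi2-\log2)\Sigma(\alpha)} .
\]
So the decay begins at times of order $|\alpha|^{-1/3}$, and its rate is of order $|\alpha|^{1/2}$ as soon as $t$ is of order one.

The pseudospectral constant comes from the complex Airy operator. Let
\[
a(\mu)=\|(-\pa_x^2+ix+\mu)^{-1}\|^{-1}_{L^2(\R)\to L^2(\R)},\qquad \kappa=\min_{\mu>0}\frac{a(\mu)}{\sqrt\mu}.
\]
By the Fourier transform, $a(\mu)^2$ is the lowest eigenvalue of $-\pa_y^2+(y^2+\mu)^2+2y$. Thus $a(\mu)^2\ge a(0)^2+\mu^2$, so the minimum is attained and is positive.

\begin{theorem}\label{C}
As $|\alpha|\to\infty$,
\[
\Psi(\alpha)=\frac\kappa4\Big(\frac{|\alpha|}\pi\Big)^{1/3}+O(1).
\]
\end{theorem}

The main tool is a complex dilation whose angle depends on time. The angle starts at $0$ and returns to $0$, so the evolution operator is unchanged, and the energy estimate can be optimized over the path. For the best path this estimate is saturated by explicit solutions of the equation in which the Oseen vortex is replaced by a point vortex. This requires rotating the variable $|\xi|^2$ by angles up to $\pi/4$, while the angle used for the nonlocal term in \cite{LWZ} is $\pi/12$. We control that term at the angle $\pi/4$, and obtain the smaller angles by harmonic extension.

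From \cite{LWZ} we take the wave operator for the first angular mode and a factorization of the dilated nonlocal kernel. Dilations by a fixed angle go back to Aguilar and Combes \cite{AC}, and give spectral lower bounds in \cite{GGN,Sch,LWZ}. Formal expansions about a complex critical point appear in \cite{GGN} for the model problem and, as we recall, in Gallay's lectures \cite{Ga1} for the vortex. We therefore claim no novelty for the leading term of $\Sigma$ as a prediction. A moving angle is analogous to the time-dependent radius of analyticity of Foias and Temam \cite{FT}. Exact resolvent asymptotics in terms of the Airy operator are proved for other Schr\"odinger operators by Arnal and Siegl \cite{AS}. The Gaussian norm that produces $\cP$ is of the kind computed by Viola \cite{Vi}.

\section{Reduction to one-dimensional operators}

We use the variable $\rho=|\xi|^2/4$ and the space $L^2=L^2(\R_+,d\rho)$. Its inner product is $\langle\cdot,\cdot\rangle$, and $[v,w]=\int vw$ is the bilinear pairing. The same notation is used in $L^2(\R)$. Operator inequalities are meant in the sense of forms. Set
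\begin{gather*}
A_\mu=-\pa_\rho\rho\pa_\rho+\frac{\mu^2}{4\rho}+\frac\rho4-\frac12,\qquad
K_kv(\rho)=\frac1k\int_0^\infty\min\Big(\frac\rho{\rho'},\frac{\rho'}\rho\Big)^{k/2}v(\rho')\,d\rho',\\
\sigma(\rho)=\frac{1-e^{-\rho}}\rho,\qquad g(\rho)=e^{-\rho/2},\qquad
f(\rho)=\frac{2\rho^3}{(e^\rho-1-\rho)^2}+\frac{\rho(2\rho-3)}{e^\rho-1-\rho}.
\end{gather*}
For $\beta>0$ define
\[
H_1=A_1+f+i\beta\sigma,\qquad H_k=A_k+i\beta\sigma-i\beta\,gK_kg\quad(k\ge2),
\]
with form domain $\cQ=\{v:\int\rho|v'|^2+(\rho+\rho^{-1})|v|^2<\infty\}$. The following is \cite[Sections 3 and 4.1]{LWZ}, rewritten in the variable $\rho$.

\begin{proposition}[Li--Wei--Zhang]\label{red}
We have $f\ge0$ on $\R_+$. The operator $\mathcal H_\alpha$ is unitarily equivalent to $\bigoplus_{k\ge1}(H_k\oplus\overline{H_k})$, where $\beta=\beta_k=k|\alpha|/(8\pi)$ in $H_k$ and the bar denotes complex conjugation.
\end{proposition}

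We record three elementary facts. First, for real $\mu\ge1$ the eigenvalues of $A_\mu$ are $j+\mu/2$, $j\ge0$. The $j$th eigenfunction is $\rho^{\mu/2}e^{-\rho/2}$ times a Laguerre polynomial of degree $j$. In particular $\Re H_k\ge0$.

Second, the unitary map $v\mapsto e^{y/2}v(e^y)$ onto $L^2(\R,dy)$ gives
\begin{equation}\label{K}
\rho^{-1/2}K_k\rho^{-1/2}\simeq(-\pa_y^2+k^2/4)^{-1}.
\end{equation}

Third, if $z\neq0$, $|\arg z|\le\pi/4$ and $x=\Re z$, then $|e^z|^2>1+2x+2x^2\ge|1+z|^2$. Hence $f$ is holomorphic in a slightly larger sector, and there
\begin{equation}\label{f}
f(z)=\frac2z+O(1)\quad(z\to0),\qquad f(z)=(2z^2-3z)e^{-z}+O(|z^3e^{-2z}|)\quad(z\to\infty).
\end{equation}

We usually write $H$ for $H_k$. In Sections \ref{s3} and \ref{s41} the constants $c,C>0$ are independent of $k$ and $\beta$. After that they may depend on $k$, and $o(1)$ refers to $\beta\to\infty$.

\section{Complex deformation}\label{s3}

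Let $D=-i(\rho\pa_\rho+\frac12)$ and $U_\theta v=e^{i\theta D}v=e^{\theta/2}v(e^\theta\cdot)$. For an operator $B$ write $B^{(\theta)}=U_\theta BU_\theta^{-1}$. This replaces $\rho$, $\pa_\rho\rho\pa_\rho$ and $K_k$ by $e^\theta\rho$, $e^{-\theta}\pa_\rho\rho\pa_\rho$ and $e^\theta K_k$. By \eqref{K} and \eqref{f}, $H^{(\theta)}$ extends to a holomorphic family of closed sectorial forms on $\cQ$ in a strip $|\Im\theta|<\pi/4+\e$. The associated operators have compact resolvent and are symmetric for $[\cdot,\cdot]$. We abbreviate $B^\phi=B^{(i\phi)}$, and always take $0\le\phi\le\pi/4$.

\subsection{Coercive estimates}
Let
\[
V_\phi(\rho)=\Re\big(i\sigma(e^{i\phi}\rho)\big)=\rho^{-1}\big(\sin\phi-e^{-\rho\cos\phi}\sin(\phi+\rho\sin\phi)\big).
\]
The addition formula for the sine (as in \cite[Section 6.2]{LWZ}) and the Taylor series of $\sigma$ give
\begin{equation}\label{V}
V_\phi\ge\frac{\sin\phi}\rho\big(1-e^{-\rho\cos\phi}(1+\rho\cos\phi)\big),\qquad
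V_\phi=\sin\phi\,\Big(\frac\rho2+O(\rho^2)\Big)\quad(\rho\to0).
\end{equation}

\begin{lemma}\label{nonlocal}
Let $k\ge2$ and $N=-igK_kg$. There is $c_1<1$ such that $\Re N^\phi\ge-W_\phi$ for a function $W_\phi$ with
\[
0\le W_\phi\le c_1V_\phi,\qquad W_\phi\le C\sin\phi\,\min(\rho^3,\rho^{-3}).
\]
\end{lemma}

\begin{proof}
First let $\phi=\pi/4$ and $x=\rho/\sqrt2$, so that $V_{\pi/4}=(1-e^{-x}(\cos x+\sin x))/(2x)$. The kernel of $\Re N^{\pi/4}$ is that of $K_k$ multiplied by
\[
e^{-\frac{x+x'}2}\sin\Big(\frac\pi4-\frac{x+x'}2\Big)=\sqrt2\,\big(g_+(x)g_+(x')-g_-(x)g_-(x')\big),
\]
where $g_+=e^{-x/2}\sin(\frac\pi4-\frac x2)$ and $g_-=e^{-x/2}\sin\frac x2$. This is the factorization from \cite{LWZ}. Since $K_k\ge0$, it gives $\Re N^{\pi/4}\ge-\sqrt2\,g_-K_kg_-$.

The function $\sech(y-y_0)$ is positive and is annihilated by $-\pa_y^2+1-2\sech^2(y-y_0)$, so this operator is nonnegative. Take $y-y_0=\log(x/\sqrt6)$. For $0<\e<1$ we get
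\[
-\pa_y^2+k^2/4\ge(1-\e)Q+\e,\qquad Q=\frac{48x^2}{(6+x^2)^2}.
\]
By \eqref{K}, $K_k\le\rho/((1-\e)Q+\e)$. We may therefore take
\[
W_{\pi/4}=\frac{xe^{-x}(1-\cos x)}{(1-\e)Q+\e},\qquad\text{for which}\qquad
\frac{W_{\pi/4}}{V_{\pi/4}}\le\frac1{1-\e}\cdot\frac{(1-\cos x)(6+x^2)^2}{24(e^x-\cos x-\sin x)}.
\]
By Lemma \ref{ineq}, the last fraction has supremum less than $1$. Fixing $\e$ small proves the lemma for $\phi=\pi/4$.

Now let $\phi<\pi/4$. For $v\in L^2$, the function $\Re\langle N^{(\theta)}v,v\rangle$ is bounded and harmonic in $0\le\Im\theta\le\pi/4$, and it vanishes for real $\theta$. At $\theta=s+i\pi/4$ it is at least $-\int W_{\pi/4}(e^s\rho)|v|^2d\rho$, because $U_s$ is unitary. Poisson's formula for the strip gives $\Re N^\phi\ge-W_\phi$ with
\[
W_\phi(\rho)=\int_\R P_\phi(s)W_{\pi/4}(e^s\rho)\,ds,\qquad P_\phi(s)=\frac2\pi\,\frac{\sin4\phi}{\cosh4s+\cos4\phi}.
\]
The same formula expresses $V_\phi$ through $V_{\pi/4}$, so $W_\phi\le c_1V_\phi$. The other bound follows from $\int P_\phi(s)e^{\pm3s}ds=\sqrt2\sin3\phi$.
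\end{proof}

It will be useful to allow a stronger confinement. For $M\ge1$ let $H_{[M]}=H+(M^2-1)\rho/4$.

\begin{lemma}\label{coer}
There are $\beta_0,\rho_0>0$ and $c_0\in(0,1)$ with the following property. Let $\beta\ge\beta_0$, $q\in\R$, $0\le\omega\le1$ and $\omega^2+4q^2\le M^2$. Put $\gamma=\beta\tan\phi$ and $\cA=H_{[M]}^\phi+2q\cos\phi\,D$. Then
\begin{equation}\label{form}
\Re\langle\cA v,v\rangle\ge\cos\phi\int_0^\infty\big(\rho|(e^{iq\rho}v)'|^2+\cV|v|^2\big)d\rho-\frac12\|v\|^2
\end{equation}
for a function $\cV\ge0$. If $\omega\gamma>0$, $\rho_*=2\sqrt\gamma/\omega$ and $\rho_1=c_0\rho_*/8$, then
\begin{equation}\label{pot}
\begin{aligned}
\cV&\ge\tfrac54\omega\sqrt\gamma&&\text{for }\rho\le\max(\rho_0,2\rho_1),\\
\cV&\ge\frac{\omega^2\rho}4+\frac\gamma\rho-\frac C{\rho_*}&&\text{for }\rho>\max(\rho_0,\rho_1).
\end{aligned}
\end{equation}
In all cases,
\begin{equation}\label{low}
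\Re\cA\ge\omega\sqrt\gamma\cos\phi-C.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\frac25\rho$ for $\rho\le\rho_0$, and $Z=\max(c_0\rho^{-1},\rho^{-1}-C_0\rho^{-3})$ for $\rho>\rho_0$. Choose $\rho_0$ small, and then $c_0$ small and $C_0$ large. For $k\ge2$, Lemma \ref{nonlocal} and \eqref{V} give $V_\phi-W_\phi\ge Z\sin\phi$. Moreover $k^2/(4\rho)\ge1/\rho$.

For $k=1$, \eqref{f} gives $\Re f(e^{i\phi}\rho)\ge\cos\phi/\rho$ when $\rho\le\rho_0$. When $\rho>\rho_0$, Cauchy's estimates and $f(\rho)\ge0$ give $\Re f(e^{i\phi}\rho)\ge-C\rho^{-3}\sin\phi$. For large $\beta_0$ we thus have $\beta V_\phi+\Re f(e^{i\phi}\rho)\ge\beta Z\sin\phi$ on $\rho>\rho_0$.

Since $\langle Dv,v\rangle=\Im\int\rho v'\bar v$, completing the square yields \eqref{form}, for every $k\ge1$, with
\[
\cV=\frac{\omega^2\rho}4+\frac{\mathbf 1_{\rho\le\rho_0}}\rho+\gamma Z.
\]
For $\rho\le\rho_0$ we have $\cV\ge2\sqrt{2\gamma/5}\ge\frac54\sqrt\gamma$. For $\rho_0<\rho\le2\rho_1$ we have $\cV\ge c_0\gamma/\rho\ge2\omega\sqrt\gamma$. For $\rho>\rho_1$ we have $\gamma\rho^{-3}\le C\omega^2/\rho_*$. This proves \eqref{pot}, and hence \eqref{low} when $\rho_*\ge1$. In the remaining cases $\omega\sqrt\gamma\le\frac12$, and \eqref{low} follows from $\cV\ge0$.
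\end{proof}

\subsection{A time-dependent angle}

\begin{lemma}\label{path}
Let $\phi:[0,t]\to[0,\pi/4]$ be continuous and piecewise $C^1$, with $\phi(0)=\phi(t)=0$ and $\sup|\phi'|/\cos\phi<M$. Then the equation
\[
\pa_sv+\cA(s)v=0,\qquad \cA(s)=H_{[M]}^{\phi(s)}+\phi'(s)D,
\]
has a propagator $\cU(s_2,s_1)$ on $L^2$, and $\cU(t,0)=e^{-tH_{[M]}}$.
\end{lemma}

\begin{proof}
Consider the bounded forms $\cA_\zeta(s)=H_{[M]}^{(\zeta\phi(s))}-i\zeta\phi'(s)D$ on $\cQ$. If $\zeta=i\eta$ with $0\le\eta\le1$, then $\sup|\eta\phi'|/\cos(\eta\phi)<M$. Hence $\Re\langle\cA_\zeta(s)v,v\rangle\ge c\|v\|_\cQ^2-C\|v\|^2$, with constants that depend on $\beta$, $M$ and the path but not on $s$. This persists for $\zeta$ in a connected complex neighbourhood of the segment $[0,i]$.

By Lions' theorem \cite[Chapter 3]{LM}, the map $v\mapsto(\pa_sv+\cA_\zeta v,v(0))$ is an isomorphism from $L^2(0,t;\cQ)\cap H^1(0,t;\cQ')$ onto $L^2(0,t;\cQ')\times L^2$. It is holomorphic in $\zeta$, and so is its inverse. Thus the solution $v_\zeta$ with datum $w$ has a holomorphic final value $v_\zeta(t)\in L^2$. For small real $\zeta$ the solution is $U_{\zeta\phi(s)}e^{-sH_{[M]}}w$, so $v_\zeta(t)=e^{-tH_{[M]}}w$. This identity continues to $\zeta=i$.
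\end{proof}

The same isomorphism, with $\phi=0$, shows that $e^{-tH_{[M]}}\to e^{-tH}$ in norm as $M\to1$. The solutions satisfy $\frac d{ds}\|v\|^2=-2\Re\langle\cA v,v\rangle$, and Lemma \ref{coer} applies with $q=\phi'/(2\cos\phi)$.

\begin{lemma}\label{crude}
There is $c>0$, independent of $M\ge1$ and $k$, such that $\|(H_{[M]}-i\lambda)v\|\ge c(M\beta)^{1/3}\|v\|$ for all $\lambda\in\R$ and $\beta\ge\beta(M)$.
\end{lemma}

\begin{proof}
For $t\le1/M$ take $\phi(s)=\frac M2\min(s,t-s)$ and $\omega=\frac12$. Lemma \ref{path} and \eqref{low} give
\[
\|e^{-tH_{[M]}}\|\le\exp\big(Ct-c\sqrt{M\beta}\,t^{3/2}\big).
\]
For large $\beta$ this is at most $\frac12$ at a time $t_1=C(M\beta)^{-1/3}$. The semigroup is contractive, so the norm of the resolvent is at most $\int_0^\infty\|e^{-tH_{[M]}}\|dt\le2t_1$.
\end{proof}

\section{The optimal path and the model operator}

\subsection{The path}\label{s41}
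Fix $t>0$. Put $T=\sqrt{\tanh(t/2)}$, $b=\sqrt{2\beta}$, and
\[
u(s)=\frac{\cosh(t/2)-\cosh(s-t/2)}{\sinh(t/2)},\qquad\phi(s)=\arctan u(s),\qquad0\le s\le t.
\]
Then $u(t-s)=u(s)$, $u(0)=0$, $u'(0)=1$, $0\le u\le T^2$, and
\begin{equation}\label{ode}
u''=u-T^{-2},\qquad u'^2=1+u^2-2uT^{-2}.
\end{equation}
In Lemma \ref{coer} we take
\begin{equation}\label{par}
q=\frac{u'\cos\phi}2,\qquad\omega=\frac{\sqrt{2u}\cos\phi}T,\qquad\rho_*=\frac{bT}{\cos\phi},\qquad
m:=\omega\sqrt\gamma\cos\phi=\frac{bu}{T(1+u^2)}.
\end{equation}
By \eqref{ode}, $\omega^2+4q^2=1$. So Lemma \ref{path} applies for every $M>1$. Next let
\[
p=\frac{(1+i)T^{-1}+iu'}{1+iu}=\tilde p+\big(\log(1+iu)\big)',\qquad\tilde p=\frac{(1+u)+i(1-u)}{T(1+u^2)}.
\]
Substituting \eqref{ode} gives $2p'=1-p^2$. Hence $p=2d'/d$, where
\[
d(s)=\cosh\frac s2+p(0)\sinh\frac s2,\qquad \Re d>0,\qquad d(t)=\frac{(1+T)(1+iT)}{\sqrt{1-T^4}}.
\]
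It follows that
\begin{equation}\label{intp}
\int_0^t\tilde p\,ds=2\log d(t)=2\artanh T+2i\arctan T.
\end{equation}
Differentiation in $t$ shows that $\Theta(t)=2\artanh T-2\arctan T$. Since $m=\frac b2(\Re\tilde p-\Im\tilde p)$, we get $\int_0^tm\,ds=\frac b2\Theta(t)$. Using \eqref{low} and letting $M\to1$, we obtain the following bound.

\begin{proposition}\label{upper}
For all $k\ge1$, $\beta\ge\beta_0$ and $t\ge0$,
\[
\|e^{-tH_k}\|\le\exp\big(-\sqrt{\beta/2}\;\Theta(t)+Ct\big).
\]
In particular the spectrum of $H_k$ lies in $\{\Re z\ge\sqrt{\beta/2}-C\}$.
\end{proposition}

\subsection{Explicit solutions of the model}\label{s42}
From now on $k$ is fixed. The model operator is
\[
A_k+\frac{i\beta}\rho=A_\nu,\qquad\nu=\nu_R+i\nu_I=\sqrt{k^2+4i\beta}=(1+i)b+O(b^{-1}),\qquad\nu_R\ge b.
\]
For any solution $p=2d'/d$ of $2p'=1-p^2$, the function $e^{s/2}d^{-\nu-1}\rho^{\nu/2}e^{-p\rho/2}$ solves $\pa_sw+A_\nu w=0$. Therefore
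\begin{equation}\label{v0}
v^0(s)=e^{s/2}(e^{i\phi/2}/d)^{\nu+1}\rho^{\nu/2}\exp(-pe^{i\phi}\rho/2)
\end{equation}
solves $\pa_sv+\cA^0v=0$, where $\cA^0(s)=A_\nu^{\phi(s)}+\phi'(s)D$. For our choice of $p$ we have
\[
pe^{i\phi}=(1+i)b/\rho_*+2iq,\qquad
\|v^0\|^2=e^s\big|(e^{i\phi/2}/d)^{\nu+1}\big|^2\,\Gamma(\nu_R+1)\Big(\frac T{\cos\phi}\Big)^{\nu_R+1}.
\]
So $\psi_s=v^0(s)/\|v^0(s)\|$ solves $\pa_s\psi+(\cA^0-n)\psi=0$, where
\begin{equation}\label{n}
n=-\frac d{ds}\log\|v^0\|=\frac{\Re((\nu+1)\tilde p)-1}2=m+\frac{1+u}{2T(1+u^2)}-\frac12+O\Big(\frac1{bT}\Big).
\end{equation}
By \eqref{intp}, uniformly in $t$,
\begin{equation}\label{intn}
\int_0^tn\,ds=\frac{\nu_R}2\Theta(t)+\log\frac{1+T}{\sqrt{1+T^2}}+O(b^{-1}).
\end{equation}

Define an isometry $J_s:L^2\to L^2(\R)$ by
\[
J_sv(x)=\vartheta_s\,(\rho_*/\sqrt b)^{1/2}\,(e^{iq\rho}v)\big|_{\rho=\rho_*(1+x/\sqrt b)}\quad(x>-\sqrt b),
\]
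and $J_sv=0$ for $x\le-\sqrt b$. The constant $\vartheta_s$ has modulus one and is chosen so that
\[
J_s\psi_s=G_b:=C_b(1+x/\sqrt b)^{\nu/2}e^{-(1+i)\sqrt b\,x/2}\mathbf 1_{x>-\sqrt b},\qquad C_b>0.
\]
The unit vector $G_b$ is independent of $s$ and $t$. Since $\log(1+y)-y\le-c\min(y^2,|y|)$, dominated convergence gives, locally uniformly in $\zeta\in\mathbb C$,
\begin{equation}\label{G}
e^{\zeta x}G_b\to e^{\zeta x}G\ \text{ in }L^2(\R),\qquad G=(2\pi)^{-1/4}e^{-(1+i)x^2/4},\qquad|[G,G]|=2^{-1/4}.
\end{equation}
The reflection $s\mapsto t-s$ preserves $\rho_*$ and changes the sign of $q$. Thus
\begin{equation}\label{pair}
[J_sv,J_{t-s}w]=\vartheta_s\vartheta_{t-s}[v,w].
\end{equation}

The error of the model is $E^\phi=H^\phi-A_\nu^\phi$.

\begin{lemma}\label{err}
Let $\beta$ be large and $bT\ge1$. If $|v|^2$ is proportional to $\rho^{\nu_R}e^{-a\rho}$ with $0<a\le2/T$, then $\|E^\phi v\|\le C\beta e^{-cbT}\|v\|$.
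\end{lemma}

\begin{proof}
By \eqref{K} and \eqref{f}, $\|E^\phi v\|\le C\beta\|\rho^{-1}e^{-\rho/4}v\|$. Moreover
\[
\|\rho^{-1}e^{-\rho/4}v\|^2=\frac{a^2}{\nu_R(\nu_R-1)}\Big(1+\frac1{2a}\Big)^{1-\nu_R}\|v\|^2.\qedhere
\]
\end{proof}

The constants $u=T=1$ also solve \eqref{ode}. We call this the \emph{stationary case}. In it $\phi=\pi/4$, $q=0$, $p=1$ and $n=\nu_R/2$, and $\psi_0$ is an eigenfunction of $A_\nu^{\pi/4}$ with eigenvalue $\nu/2$. The definition of $J_s$, Lemma \ref{err} and the next lemma apply to this case as well.

\subsection{Coercivity away from finitely many modes}
Let $\Pi_N$ be the orthogonal projection of $L^2(\R)$ onto the span of $x^je^{-\sqrt{2u}\,x^2/4}$, $0\le j<N$.

\begin{lemma}\label{gap}
Fix $\eta>0$ and $N\ge1$. Uniformly for $u\ge\eta$, $M\ge1$ and $\|v\|=1$,
\begin{equation}\label{gapN}
\Re\langle(\cA-n)v,v\rangle\ge\omega\cos\phi\Big(N+\frac12-N\|\Pi_NJ_sv\|^2\Big)-\frac{1+u}{2T(1+u^2)}-o(1).
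\end{equation}
There is $\eta_0>0$ such that, for $u\ge1-\eta_0$ and large $\beta$,
\begin{equation}\label{gap1}
\Re\langle(\cA-n)v,v\rangle\ge\tfrac13\|v\|^2-2|[J_sv,G_b]|^2.
\end{equation}
\end{lemma}

\begin{proof}
If $u\ge\eta$, then $T$ and $\omega$ are bounded below, and $\rho_*$ and $\sqrt\gamma$ are comparable to $b$. Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=0$ for $\rho\ge2\rho_1$, $\chi_2=0$ for $\rho\le\rho_1$, and $\rho|\chi_j'|^2\le C/b$. Put $w=e^{iq\rho}v$. By the IMS localization formula and \eqref{pot}, the integral in \eqref{form} is at least
\[
\tfrac54\omega\sqrt\gamma\,\|\chi_1w\|^2+\langle S\chi_2w,\chi_2w\rangle-C/b,\qquad S=-\pa_\rho\rho\pa_\rho+\frac\gamma\rho+\frac{\omega^2\rho}4.
\]
The operator $S$ is a dilate of $\omega(A_{2\sqrt\gamma}+\frac12)$, so its eigenvalues are $\omega(\sqrt\gamma+j+\frac12)$. In the variable $x$, its first $N$ eigenfunctions have the same span as
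\[
x^j(1+x/\sqrt b)^{\sqrt\gamma}e^{-x\sqrt{\gamma/b}},\qquad j<N.
\]
These functions converge in $L^2(\R)$ to $x^je^{-\sqrt{2u}\,x^2/4}$, uniformly in $u$. Also $\chi_2=1$ for $x\ge-\sqrt b/2$. Hence the integral in \eqref{form} is at least $\omega(\sqrt\gamma+N+\frac12-N\|\Pi_NJ_sv\|^2)-o(1)$. Together with \eqref{n} this proves \eqref{gapN}.

Now let $N=1$ and $u=T=1$. The positive unit vector $h$ in the range of $\Pi_1$ satisfies
\[
|\langle h,\overline G\rangle|^2=\frac{2^{5/4}}{|1+\sqrt2+i|}>\frac9{10}.
\]
Decomposing $h$ along $\overline G$ gives $\|\Pi_1J_sv\|^2\le2|[J_sv,G]|^2+\frac15$. So the right side of \eqref{gapN} is at least $\frac{13}{10\sqrt2}-\frac12-\sqrt2\,|[J_sv,G]|^2-o(1)$, and $\frac{13}{10\sqrt2}-\frac12>0.41$. Since $u\le T^2\le1$, \eqref{gap1} follows by continuity in $(u,T)$ and \eqref{G}.
\end{proof}

\section{The spectral bound}

\begin{theorem}\label{spec}
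Fix $k\ge1$. For large $\beta$, $H_k$ has an algebraically simple eigenvalue $z_k=\nu/2+O(e^{-c\sqrt\beta})$, and the rest of its spectrum lies in $\{\Re z\ge\Re z_k+\frac14\}$. There is a rank one projection $\Pi$ such that
\begin{equation}\label{stat}
\|e^{-t(H_k^{\pi/4}-z_k)}-\Pi\|\le Ce^{-t/4},\qquad t\ge0.
\end{equation}
Moreover $z_1=\nu/2+i\beta(1-\nu^{-1})2^{-\nu}+O(\beta^C3^{-\nu_R})$.
\end{theorem}

\begin{proof}
The family $H^{(\theta)}$ is holomorphic, has compact resolvent, and is unchanged up to unitary equivalence by real translations of $\theta$. So its eigenvalues and their algebraic multiplicities are independent of $\theta$ (see \cite{AC} and \cite[Chapter VII]{Ka}). It is therefore enough to study $B=H^{\pi/4}-\nu/2$.

Let $\psi=\psi_0$ be the vector of the stationary case, and let $r=B\psi=E^{\pi/4}\psi$. By Lemma \ref{err}, \eqref{G} and \eqref{gap1},
\begin{equation}\label{B0}
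\|r\|\le Ce^{-c\sqrt\beta},\qquad|[\psi,\psi]|\ge\tfrac12,\qquad\Re\langle Bv,v\rangle\ge\tfrac13\|v\|^2-2|[v,\psi]|^2.
\end{equation}
Let $Pv=v-[v,\psi]\psi/[\psi,\psi]$, the projection onto $X=\{v:[v,\psi]=0\}$ along $\psi$. Since $[Bv,\psi]=[v,r]$, the operator $PBP$ differs from $B$ by an operator of norm $O(\|r\|)$. So its restriction to $X$ has compact resolvent and real part at least $\frac14$. For $|z|\le\frac18$ we can thus define $h(z)=-(PBP-z)|_X^{-1}Pr$, and $\|h(z)\|\le C\|r\|$.

By construction $P(B-z)(\psi+h(z))=0$. Pairing with $\psi$, we see that $(B-z)(\psi+h(z))=0$ if and only if
\[
z[\psi,\psi]=[r,\psi]+[h(z),r].
\]
By Rouch\'e's theorem this equation has a root in $|z|<\frac18$. It gives an eigenfunction $\psi_*=\psi+O(\|r\|)$ of $H^{\pi/4}$ with eigenvalue
\begin{equation}\label{zk}
z_k=\frac\nu2+\frac{[r,\psi]}{[\psi,\psi]}+O(\|r\|^2).
\end{equation}
By symmetry, $\Pi=[\cdot,\psi_*]\psi_*/[\psi_*,\psi_*]$ commutes with $H^{\pi/4}$, and its norm is bounded. On $\ker\Pi$ we have $|[v,\psi]|\le C\|r\|\|v\|$, so \eqref{B0} gives $\Re(H^{\pi/4}-z_k)\ge\frac14$ there. This proves everything except the expansion of $z_1$.

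For $k=1$, $E$ is multiplication by $f-i\beta e^{-\rho}/\rho$, and $|\psi|^2$ is proportional to $\rho^{\nu_R}e^{-\rho/\sqrt2}$. For fixed $j$ we have $\int\rho^je^{-\sqrt2\rho}|\psi|^2=O(\beta^C3^{-\nu_R})$. By \eqref{f}, this bounds $\|r\|^2$. It also bounds the error made in $[r,\psi]$ when $f$ is replaced by $(2\rho^2-3\rho)e^{-\rho}$. After this replacement we rotate the contour back to $\R_+$, and the quotient in \eqref{zk} becomes
\[
\frac1{\Gamma(\nu+1)}\int_0^\infty\Big(2\rho^2-3\rho-\frac{i\beta}\rho\Big)\rho^\nu e^{-2\rho}d\rho
=2^{-\nu}\Big(\frac{\nu^2-1}4-\frac{i\beta}\nu\Big)=i\beta\Big(1-\frac1\nu\Big)2^{-\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{upper}, the spectra of all the modes $k\ge2$ lie in $\{\Re z\ge\sqrt{\beta_1}-C\}$. On the other hand $\Re z_1=\sqrt{\beta_1/2}+O(\beta_1^{-1/2})$. Since $\beta_1=|\alpha|/(8\pi)$, the result follows from Proposition \ref{red} and Theorem \ref{spec}.
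\end{proof}

\section{The norm of the semigroup}

\begin{theorem}\label{semi}
Fix $k\ge1$ and let $R(t)=e^{\Theta(t)\Re z_k}\|e^{-tH_k}\|$. Then $\sup_{t\ge0}|R(t)-\cP(t)|\to0$ as $\beta\to\infty$.
\end{theorem}

\subsection{The normalized propagator}
In this subsection $\beta^{-1/2}\le t\le\beta$, so that $bT\ge c\beta^{1/4}$. We use the path of Section \ref{s41}. Choose $M\in(1,1+e^{-\beta})$ so close to $1$ that $e^{\int_0^tn}\|e^{-tH_{[M]}}-e^{-tH}\|\le\beta^{-1}$. Let $\cW(s_2,s_1)$ be the propagator of
\begin{equation}\label{true}
\pa_sv+(\cA(s)-n(s))v=0.
\end{equation}
By Lemma \ref{path}, \eqref{intn} and Theorem \ref{spec},
\begin{equation}\label{RW}
R(t)=(1+o(1))\frac{\sqrt{1+T^2}}{1+T}\,\|\cW(t,0)\|+o(1).
\end{equation}

Let $y$ solve $\pa_sy+(\cA^0-n)y=0$, and assume that $\|(\cA-\cA^0)y\|\le\e$ on $[0,t]$. By Lemma \ref{err}, this holds for $y(s)=\psi_s$ with $\e=Ce^{-c\beta^{1/4}}$. We keep this value of $\e$, and note that $\e t\to0$. The transpose of $\cA(s)-n(s)$ for $[\cdot,\cdot]$ is $\cA(t-s)-n(t-s)$, because that of $D$ is $-D$. Hence every solution of \eqref{true} satisfies
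\begin{equation}\label{cons}
\Big|\frac d{ds}[v(s),y(t-s)]\Big|\le\e\|v(s)\|.
\end{equation}
For the same reason, this pairing is constant if $v$ and $y$ both solve the model equation.

\begin{lemma}\label{Wb}
For large $\beta$ and $0\le s_1\le s_2\le t$,
\[
\|\cW(s_2,s_1)w\|\le C\big(e^{-(s_2-s_1)/3}+\e t\big)\|w\|+C|[w,\psi_{t-s_1}]|.
\]
In particular $\|\cW\|\le C$, and $\|\cW(t,0)y(0)-y(t)\|\le C\e t$ for $y$ as above.
\end{lemma}

\begin{proof}
Let $v(s)=\cW(s,s_1)w$ and $\ell(s)=[v(s),\psi_{t-s}]$. Where $u\ge1-\eta_0$, \eqref{gap1} and \eqref{pair} give $\frac d{ds}\|v\|^2\le-\frac23\|v\|^2+4|\ell|^2$. For $t\ge1$ we have $1-u\le C(e^{-s}+e^{s-t})$. So the set where $u<1-\eta_0$ has measure at most $C\min(t,1)\le CT$. On this set $\Re(\cA-n)\ge-C/T$, by \eqref{low} and \eqref{n}. Gronwall's lemma and \eqref{cons} now give
\[
\|v(s)\|\le Ce^{-(s-s_1)/3}\|w\|+C|\ell(s_1)|+C\e t\sup_{[s_1,t]}\|v\|.
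\]
Since $\e t\to0$, we first obtain $\sup\|v\|\le C\|w\|$, and then the stated bound. The last assertion follows from Duhamel's formula.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $\beta\to\infty$ and $t\to t_\infty\in(0,\infty)$. Then $\cT=J_t\cW(t,0)J_0^*$ converges in norm to the operator $\cM$ on $L^2(\R)$ with kernel
\begin{equation}\label{mehler}
\Big(\frac{1+i}{2\pi(1-\lambda^2)}\Big)^{1/2}\exp\Big(-(1+i)\frac{(1+\lambda^2)(x^2+x'^2)-4\lambda xx'}{4(1-\lambda^2)}\Big),\quad
\lambda=\frac{(1-T)(1-iT)}{(1+T)(1+iT)},
\end{equation}
where $T$ is evaluated at $t_\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: strong convergence.} Fix $\zeta\in\R$. In \eqref{v0}, replace $p(0)$ by $p(0)+\delta$ with $\delta=-2\zeta/(T\sqrt b)$, and keep $\phi$ unchanged. Then $d$ becomes $d_\delta=d+\delta\sinh\frac s2$, and $p$ becomes $p+\delta/(dd_\delta)$. This yields a solution $y_\zeta$ of $\pa_sy+(\cA^0-n)y=0$ such that
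\[
J_sy_\zeta(s)=C(s)e^{\zeta(s)x}G_b,\qquad C(0)=1,\qquad\zeta(s)=\frac{1+iu}{dd_\delta}\,\zeta=\lambda_s\zeta+o(1),
\]
where $\lambda_s=(1+iu)/d^2\ne0$. The quotient $[y_\zeta(s),\psi_{t-s}]/[\psi_s,\psi_{t-s}]$ is constant in $s$, and $[e^{\zeta x}G,G]=e^{\zeta^2/(2+2i)}[G,G]$. With \eqref{G} and \eqref{pair} this determines $C(s)$. We obtain, in $L^2(\R)$ and uniformly in $s$,
\begin{equation}\label{coh}
J_sy_\zeta(s)=\exp\Big(\lambda_s\zeta x+\frac{(1-\lambda_s^2)\zeta^2}{2+2i}\Big)G+o(1).
\end{equation}
Lemma \ref{err} applies to $y_\zeta$, so \eqref{cons} and Lemma \ref{Wb} do too. We have $\lambda_t=d(t)^{-2}\to\lambda$. A Gaussian integration shows that, at $s=t$, the right side of \eqref{coh} tends to $\cM(e^{\zeta x}G)$. Thus $\cT(e^{\zeta x}G)\to\cM(e^{\zeta x}G)$.

For any complex $\mu\neq0$, the functions $e^{\mu\zeta x}G$, $\zeta\in\R$, span a dense subspace of $L^2(\R)$. Indeed, if $h$ is orthogonal to all of them, the entire Fourier transform of $\bar hG$ vanishes on a line. Since $\|\cT\|\le C$, we conclude that $\cT\to\cM$ strongly.

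\emph{Step 2: norm convergence.} The operator $\cM$ is compact by Lemma \ref{gauss}. It therefore suffices to prove that $\cT h_\beta\to0$ whenever $\|h_\beta\|\le1$ and $h_\beta\rightharpoonup0$. Let $v(s)=\cW(s,0)J_0^*h_\beta$. For fixed $s<t_\infty$, \eqref{cons}, \eqref{pair} and \eqref{coh} give
\[
|[J_sv(s),J_{t-s}y_\zeta(t-s)]|=|[h_\beta,J_ty_\zeta(t)]|+o(1)\to0.
\]
By \eqref{coh} and the density just noted, $J_sv(s)\rightharpoonup0$. So $\|\Pi_NJ_sv(s)\|\to0$ for each $N$.

On $I=[t_\infty/3,2t_\infty/3]$ the function $u$ is bounded below. By \eqref{gapN}, for large $\beta$,
\[
\frac d{ds}\|v\|^2\le-(cN-C)\|v\|^2+2N\|\Pi_NJ_sv\|^2\quad\text{on }I,
\]
with $c$ and $C$ independent of $N$. The integral of the last term tends to zero by dominated convergence. Hence $\limsup\|v(2t_\infty/3)\|^2\le Ce^{-(cN-C)|I|}$ for every $N$, and so $v(2t_\infty/3)\to0$. Since $\|\cW\|\le C$, also $v(t)\to0$.
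\end{proof}

\subsection{Proof of Theorems \ref{semi} and \ref{B}}
It suffices to show that $R(t)-\cP(t)\to0$ along any sequence $\beta\to\infty$, $t=t(\beta)$. After passing to a subsequence, we are in one of four cases.

\smallskip
\textbf{Case 1.} $t\to0$. Proposition \ref{upper} gives $R(t)\le1+o(1)$. If $t\ge\beta^{-1/2}$, then $\|\cW(t,0)\psi_0\|\to1$ by Lemma \ref{Wb}, and \eqref{RW} gives $R(t)\ge1-o(1)$. Since $b\,\Theta(\beta^{-1/2})\to0$, this shows in particular that $\|e^{-\beta^{-1/2}H}\|\to1$. The norm of the semigroup is nonincreasing, so the lower bound holds for $t<\beta^{-1/2}$ too.

\smallskip
\textbf{Case 2.} $t\to t_\infty\in(0,\infty)$. Combine \eqref{RW} with Lemmas \ref{limit} and \ref{gauss}.

\smallskip
\textbf{Case 3.} $t\to\infty$ and $t\le\beta$. Write a unit vector as $w=a\psi_0+w_1$ with $a=[w,\psi_t]/[\psi_0,\psi_t]$. Then $[w_1,\psi_t]=0$, and Lemma \ref{Wb} gives $\cW(t,0)w=a\psi_t+o(1)$, uniformly in $w$. Hence $\|\cW(t,0)\|\to|[G,G]|^{-1}=2^{1/4}$. By \eqref{RW}, $R(t)\to2^{-1/4}$.

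\smallskip
\textbf{Case 4.} $t\ge\beta$. Apply Lemma \ref{path} with $M=1$ to the path that equals $\pi/4$ on $[2,t-2]$ and is linear on the two remaining intervals. This gives
\[
e^{-tH}=\cU_-\,e^{-(t-4)H^{\pi/4}}\,\cU_+,
\]
where $\cU_\pm$ do not depend on $t$, and $\|\cU_\pm\|\le C$ by \eqref{low}. By \eqref{stat},
\[
e^{t\Re z_k}\|e^{-tH}\|=e^{4\Re z_k}\|\cU_-\Pi\,\cU_+\|+O(e^{C\sqrt\beta-\beta/4}).
\]
The function $\Theta(t)-t$ is negative and varies by $O(e^{-\beta})$ on $[\beta,\infty)$. So $R(t)=(1+o(1))R(\beta)+o(1)$, and Case 3 applies. This proves Theorem \ref{semi}.

\smallskip
For Theorem \ref{B}, we have $\|e^{-t\mathcal H_\alpha}\|=\sup_k\|e^{-tH_k}\|$ and $\Sigma(\alpha)=\Re z_1$. Proposition \ref{upper} gives
\[
e^{\Sigma(\alpha)\Theta(t)}\sup_{k\ge2}\|e^{-tH_k}\|\le\exp\big(Ct-c|\alpha|^{1/2}\Theta(t)\big).
\]
The right side is at most $1+o(1)$ if $t\to0$, and it tends to $0$ if $t$ stays away from $0$. So it is at most $\cP(t)+o(1)$, and Theorem \ref{semi} with $k=1$ completes the proof. \qed

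\section{The pseudospectral bound}

\begin{theorem}\label{pseudo}
Fix $k\ge1$. Then
\[
\inf_{\lambda\in\R}\|(H_k-i\lambda)^{-1}\|^{-1}=\frac\kappa2\beta^{1/3}+O(1).
\]
\end{theorem}

Theorem \ref{C} follows from this. Indeed, by Lemma \ref{crude} with $M=1$, the left side is at least $c\beta_k^{1/3}\ge\kappa\beta_1^{1/3}$ for all $k$ beyond a fixed $k_0$. Theorem \ref{pseudo} applies to the finitely many other modes, and $\beta_1^{1/3}=\frac12(|\alpha|/\pi)^{1/3}$.

\subsection{Reduction to the Airy operator}
Put $h=\beta^{-1/3}$, $\rho=X^2/(4h)$ and $\lambda=\ell/h^2$. Let $\cL$ be the operator $h(H-i\lambda)$, transported unitarily to $L^2(\R_+,dX)$. Then $hA_k$ becomes $-h^2\pa_X^2+h^2(k^2-\frac14)X^{-2}+X^2/16-h/2$, so
\begin{equation}\label{reL}
\Re\cL\ge-h^2\pa_X^2+X^2/16-h/2.
\end{equation}
Fix $X_1>0$. By \eqref{K}, the nonlocal term is exponentially small in norm once it is multiplied on either side by $\mathbf 1_{X\ge X_1}$. For $w$ supported in $X\ge X_1$ we therefore have
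\begin{equation}\label{L0}
\|\cL w-\cL_0w\|\le Ch\|w\|,\qquad\cL_0=-h^2\pa_X^2+\frac{X^2}{16}+\frac ih\Big(\frac4{X^2}-\ell\Big).
\end{equation}
Suppose that $\ell=4/X_0^2$, and put $X=X_0+hx$. For $X$ and $X_0$ in a compact subset of $\R_+$,
\begin{equation}\label{airy}
\cL_0=\cB+O(h\langle x\rangle^2),\qquad\cB=-\pa_x^2+\frac{X_0^2}{16}-\frac{8ix}{X_0^3},
\end{equation}
where the error is a multiplication operator and $\langle x\rangle=(1+x^2)^{1/2}$. The substitution $x=-X_0x'/2$ shows that
\begin{equation}\label{normB}
\|\cB^{-1}\|^{-1}=\frac{a(\mu)}{2\sqrt\mu}\ge\frac\kappa2,\qquad\mu=\frac{X_0^4}{64}.
\end{equation}
The complex Airy operator and its adjoint have empty spectrum and domain $\{w\in H^2(\R):xw\in L^2\}$; see \cite[Chapter 14]{He}. So $\langle x\rangle\cB^{-1}$ and $\cB^{-1}\langle x\rangle$ are bounded, locally uniformly in $X_0$.

\subsection{The lower bound}
We first prove, uniformly in $\ell$, that
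\begin{equation}\label{loc}
\|\cL w\|\ge(\kappa/2-Ch)\|w\|
\end{equation}
for three kinds of localized functions. Fix a large number $M$.

\smallskip
\textbf{Case 1.} $w$ is supported in $X\le2/M$. There $h(M^2-1)\rho/4\le\frac14$. By Lemma \ref{crude}, $\|\cL w\|\ge(cM^{1/3}-\frac14)\|w\|$, which gives \eqref{loc} because $M$ is large.

\smallskip
\textbf{Case 2.} $w$ is supported in $X\ge M$. Then \eqref{loc} follows from \eqref{reL}.

\smallskip
\textbf{Case 3.} $w$ is supported in an interval $I\subset[1/M,2M]$ of small fixed length $\delta<1/(2M)$. By \eqref{L0} we may replace $\cL$ by $\cL_0$. If $4/X^2-\ell$ has no zero within distance $\delta$ of $I$, then $|\Im\langle\cL_0w,w\rangle|\ge c\delta h^{-1}\|w\|^2$, and \eqref{loc} holds.

Otherwise let $X_0$ be this zero. Then $h\langle x\rangle\le3\delta$ on $I$ for small $h$, and \eqref{airy} gives
\[
\|\langle x\rangle w\|\le C\|\cB w\|\le C\|\cL_0w\|+C\delta\|\langle x\rangle w\|,
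\]
with $C$ depending only on $M$. For small $\delta$ we get $\|\langle x\rangle w\|\le C\|\cL_0w\|$. Now write $w=\cB^{-1}\cL_0w+\cB^{-1}(\cB-\cL_0)w$. By \eqref{normB} and the bound on $\cB^{-1}\langle x\rangle$,
\[
\|w\|\le\frac2\kappa\|\cL_0w\|+Ch\|\langle x\rangle w\|\le\Big(\frac2\kappa+Ch\Big)\|\cL_0w\|.
\]

\smallskip
Take a finite smooth partition $\sum\chi_j^2=1$, independent of $h$ and $\ell$, with supports as in these three cases. We take each $\chi_j$ constant near $0$ and near infinity. To prove \eqref{loc} for general $w$, we may assume that $\|\cL w\|\le\kappa\|w\|$. Then $\|h\pa_Xw\|\le C\|w\|$ by \eqref{reL}, so the commutator of $\chi_j$ with $h^2\pa_X^2$ contributes $O(h)\|w\|$. The commutator with the nonlocal term is exponentially small, because $\chi_j-\chi_j(0)$ vanishes near $0$. Therefore
\[
(\kappa/2-Ch)\|w\|\le\Big(\sum_j\|\cL\chi_jw\|^2\Big)^{1/2}\le\|\cL w\|+Ch\|w\|.
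\]

\subsection{Sharpness}
Choose $X_0$ so that equality holds in \eqref{normB}, and let $\ell=4/X_0^2$. Let $w_0$ be a ground state of $\cB^*\cB$. Its Fourier transform is an eigenfunction of a quartic oscillator, so $w_0$ is a Schwartz function. Take $\chi\in C_c^\infty(\R_+)$ equal to $1$ near $X_0$, and set $w=\chi(X)w_0((X-X_0)/h)$. By \eqref{L0} and \eqref{airy}, $\|\cL w\|\le(\kappa/2+Ch)\|w\|$. This completes the proof of Theorem \ref{pseudo}. \qed

\section{Appendix}

\begin{lemma}\label{ineq}
We have
\[
\sup_{x>0}\frac{(1-\cos x)(6+x^2)^2}{24(e^x-\cos x-\sin x)}<1.
\]
\end{lemma}

\begin{proof}
The Taylor series of $e^x-\cos x-\sin x$ has nonnegative coefficients and begins with $x^2+\frac{x^3}3+\frac{x^6}{360}+\frac{x^7}{2520}$. So the quotient is continuous, tends to $\frac34$ at $0$, and tends to $0$ at infinity. It suffices to show that it is less than $1$ at each point.

Let $x\ge3$ and $F=(6+x^2)^2$. Since $Fe^{-x}$ is decreasing,
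\[
(1-\cos x)F+24(\cos x+\sin x)\le F+(F-24)+24=2F\le450e^{x-3}<24e^x.
\]

Let $x\le3$. We use $1-\cos x\le\frac{x^2}2-\frac{x^4}{24}+\frac{x^6}{720}$. The denominator minus the numerator, divided by $x^2$, is then at least
\[
6+8x-\frac92x^2+\frac{x^4}{60}+\frac{x^5}{105}+\frac{x^6}{40}-\frac{x^8}{720}\ge6+8x-\frac92x^2+h(x^2),
\]
where $h(y)=\frac{y^2}{60}+\frac{y^{5/2}}{105}+\frac{y^3}{80}$. This is positive for $x\le1$. The function $h$ is convex, with $h(7)>6.33$ and $2.5<h'(7)<2.515$, so $h(y)\ge2.5y-11.3$ for $y\ge0$. On $[1,3]$ our expression is therefore at least $8x-2x^2-5.3\ge0.7$.
\end{proof}

\begin{lemma}\label{gauss}
Let $0<T<1$ and $\tau=T^2$. The operator $\cM$ with kernel \eqref{mehler} is compact, and
\[
\|\cM\|^2=\frac{(1+T)^2(1+\tau)}{\sqrt{1+6\tau^2+\tau^4}+\sqrt8\,\tau}.
\]
\end{lemma}

\begin{proof}
Up to unitary multiplications on both sides, $\cM=c_*K$, where $K$ has kernel $\exp(-\frac a2(x^2+x'^2)+(b_1+ib_2)xx')$ and
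\[
c_*^2=\frac{(1+T)^2(1+\tau)}{8\pi T\sqrt{1+\tau^2}},\qquad a=\frac{1+3\tau^2}{4T(1+\tau^2)},\qquad b_1+ib_2=\frac{(1-\tau^2)(1-i\tau)}{4T(1+\tau^2)}.
\]
Since $a>|b_1|$, $K$ is Hilbert--Schmidt. Up to conjugation by a unitary multiplication, $K^*K$ has kernel
\[
\sqrt{\pi/a}\,\exp\big(-\tfrac A2(x^2+x'^2)+Bxx'\big),\qquad A+B=\frac{a^2+b_2^2}a,\quad A-B=\frac{a^2-b_1^2}a.
\]
This kernel is positive, and it has the positive eigenfunction $\exp(-\frac12\sqrt{A^2-B^2}\,x^2)$. The corresponding eigenvalue is thus the largest one, and
\[
\|K\|^2=\sqrt{\frac\pi a}\,\sqrt{\frac{2\pi}{A+\sqrt{A^2-B^2}}}=\frac{2\pi}{\sqrt{a^2+b_2^2}+\sqrt{a^2-b_1^2}}
=\frac{8\pi T\sqrt{1+\tau^2}}{\sqrt{1+6\tau^2+\tau^4}+\sqrt8\,\tau}.\qedhere
\]
\end{proof}

\end{document}
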